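# Sign-Determining Confidence Intervals from Knockoffs with FCR Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The knockoff filter selects regression coefficients with finite-sample control of the false discovery rate, but it reports nothing about their size. We show that every knockoff+ filter, fixed-X or model-X, also yields confidence sets that exclude zero for all of its discoveries and control the false coverage rate (FCR) at the same level. In the fixed-X case the sets can be taken to be sign-determining half-lines. They certify about half the distance from an estimate to the selection boundary, and the factor one half is sharp in a natural class. This answers a question of Weinstein and Yekutieli.

We then construct two-sided sign-determining intervals whose FCR is controlled in any dimension, with no sparsity assumption and, in the model-X case, no assumption on the error distribution. For sparse regression with independent Gaussian covariates and strong signals, their length is asymptotically that of an unadjusted interval computed with knowledge of the support. No valid sign-determining procedure does better.

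## 1 Introduction

Let $y=X\beta+\varepsilon$, where $X$ is an $n\times p$ matrix, and suppose that an analyst uses the data to select a set $S$ of coefficients. For each $j\in S$ the analyst wants to report a sign, together with an interval $CI_j$ that agrees with that sign and says how large the effect is. We call an interval *sign determining* if it lies in $(0,\infty)$ or in $(-\infty,0)$. Errors are measured by the false coverage rate of Benjamini and Yekutieli (2005),
$$
\mathrm{FCR}=\mathrm E\left[\frac{\#\{j\in S:\beta_j\notin CI_j\}}{|S|\vee1}\right].
$$
For sign-determining intervals the FCR bounds both the false discovery rate (FDR) and the rate of sign errors.

Weinstein and Yekutieli (2014) constructed such intervals from independent estimators with a known error density. They left open the case of regression coefficients. In particular, they asked for confidence bounds compatible with the sign decisions of the knockoff filter (Barber and Candès, 2019). They also raised the problems of an unknown noise level and of finding a benchmark for power and length.

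The knockoff filter does not fit their method. It has no marginal intervals that could be adjusted, and its statistic may be the output of any fitting algorithm. Its FDR can also be arbitrarily close to the nominal level $q$, which seems to leave no room for errors of another kind.

Our main result shows that there is room. Write $\tilde X_j$ for the knockoff of the column $X_j$, and $S(y)$ for the set that the filter selects from a response $y$. Then, for every knockoff statistic and every $\beta$,
$$
\sum_{j=1}^p \mathrm E\left[\frac{\mathbf 1\{j\in S(y-\beta_j(X_j-\tilde X_j))\}}{|S(y-\beta_j(X_j-\tilde X_j))|\vee1}\right]\le q. \tag{1}
$$
The terms with $\beta_j=0$ add up to the FDR, so (1) contains the usual knockoff theorem for the linear model. The other terms pay for confidence statements. To test a value $b$ for a selected coefficient, we transfer an effect of size $b$ from $X_j$ to its knockoff and run the filter again. If $j$ is still selected, and the number of discoveries has not grown, then $b$ can be excluded. No discovery is lost and the level is unchanged.

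Inequality (1) is one case of a general construction, which also gives two-sided intervals. These do not suffer the factor of order $\sqrt{\log(p/|S|)}$ by which the Benjamini–Yekutieli adjustment lengthens a marginal interval.

Section 2 reviews knockoffs and related work, and Section 3 gives the general construction. Section 4 proves (1) and studies the resulting bounds. Section 5 constructs two-sided intervals, and Section 6 shows that their length is asymptotically optimal in a high-dimensional model. Longer proofs are in the Appendix.

**Notation.** The data are $D=(X,\tilde X,y)$. We put $A=[X,\tilde X]$ and $d_j=X_j-\tilde X_j$. For $W\in\mathbb R^p$, $W^{(j)}$ is $W$ with the sign of its $j$-th entry reversed. The standard normal upper tail is $\bar\Phi$, and $\bar\Phi(z_\alpha)=\alpha$. We take $0<q<1$ and $0/0=0$. Statistics are Borel functions and probability spaces are complete, so that infima over a real parameter are measurable.

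## 2 Review

We work in either of the two standard settings.

**Setting (F)** (Barber and Candès, 2015). The matrices $X,\tilde X$ are fixed and satisfy
$$
\tilde X^\top\tilde X=X^\top X,\qquad X^\top\tilde X=X^\top X-\operatorname{diag}(s_1,\dots,s_p),\qquad s_j>0 .
$$
The error is $N(0,\sigma^2I)$ with $\sigma$ unknown. Statistics depend on $D$ only through the Gram matrix of $[X,\tilde X,y]$.

**Setting (M)** (Candès et al., 2018). The matrix $A$ is random, and for each $j$ its law is unchanged when $X_j$ and $\tilde X_j$ are exchanged. The error is independent of $A$ and otherwise arbitrary. There is no restriction on $n$ and $p$.

For $W\in\mathbb R^p$ let $N^\pm(t)=\#\{l:\pm W_l\ge t\}$ and
$$
\mathcal T(W)=\{t>0:1+N^-(t)\le qN^+(t)\},\qquad S_q(W)=\{l:W_l\ge t\text{ for some }t\in\mathcal T(W)\}.
$$
This is the knockoff+ selection rule. Its threshold $T$ is the smallest $|W_l|$ that belongs to $\mathcal T(W)$. A statistic $W(D)$ is a *knockoff statistic* if exchanging $X_j$ and $\tilde X_j$ turns $W$ into $W^{(j)}$. The rule then controls the FDR at level $q$. In setting (F), Barber and Candès (2019) showed that it also controls the directional FDR when the sign of $\beta_j$ is estimated by the sign of
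$$
Z_j=d_j^\top y/s_j\sim N(\beta_j,\,2\sigma^2/s_j).
$$

The closest work on effect sizes is that of Pournaderi and Xiang (2024), who test $|\beta_j|\le\delta_j$ for prespecified $\delta_j$ in setting (F). They either shift the least squares coefficients of the knockoffs, or allow a general statistic at the price of added noise and a reduced level. Liu, Markovic-Voronov and Taylor (2022) obtain approximate intervals after knockoff selection by the bootstrap. In setting (F) one can also select with one of the two independent estimators of Sarkar and Tang (2022) and form intervals with the other, but these intervals need not determine the sign. For independent estimators, Gao, Hu and Zhao (2026) show that the Benjamini–Hochberg procedure carries guarantees at nonzero parameter values without modification. We know of no earlier construction that gives magnitude bounds for the unmodified knockoff filter at its nominal level.

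We use four existing ideas:

- the leave-one-out analysis of the filter by Barber, Candès and Samworth (2020);
- its reading in terms of e-values by Ren and Barber (2024);
- the passage from e-values to FCR control by Xu, Wang and Ramdas (2024);
- the data-dependent error budgets of Luo, Fithian and Lei (2022).

The new step is to evaluate a budget on data transformed according to the hypothesized coefficient. This gives non-null coefficients a budget as well.

## 3 Selective sign-determining intervals from knockoffs

Exchanging $X_j$ with $\tilde X_j$ is a symmetry of the model when $\beta_j=0$. There is a corresponding symmetry for every value of $\beta_j$. Let $\tau_{j,b}D$ be the data obtained by replacing $y$ with $y-bd_j$ and then exchanging the columns $X_j$ and $\tilde X_j$.

**Lemma 1.** *In either setting, $g(\tau_{j,\beta_j}D)$ and $g(D)$ have the same law for every statistic $g$.*

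*Proof.* Let $X'$ be $X$ with $X_j$ replaced by $\tilde X_j$. Then $y-\beta_jd_j=X'\beta+\varepsilon$, which proves the claim in setting (M).

In setting (F), $\|d_j\|^2=2s_j$ and $d_j^\top X_j=-d_j^\top\tilde X_j=s_j$, while $d_j$ is orthogonal to all other columns of $A$. Hence the reflection $Q=I-d_jd_j^\top/s_j$ exchanges $X_j$ and $\tilde X_j$ and fixes the other columns. Thus $\tau_{j,\beta_j}D=(QX,Q\tilde X,QX\beta+\varepsilon)$. This has the same Gram matrix as $(X,\tilde X,X\beta+Q\varepsilon)$, and $Q\varepsilon$ has the law of $\varepsilon$. ∎

Call a statistic $w(D)\in[0,\infty)^p$ an *allocation* if $\sum_jw_j(D)\le1$ for all $D$. Given an allocation, define
$$
e_j(b)=w_j(\tau_{j,b}D),\qquad \mathcal C_j(r)=\Big\{b\in\mathbb R: e_j(b)<\frac1{qr}\Big\},\quad r=1,\dots,p.
$$

**Theorem 1.** *In either setting, every allocation satisfies $\sum_j\mathrm E\,e_j(\beta_j)\le1$. Consequently, for any data-dependent set $S$, the sets $\mathcal C_j(|S|)$, $j\in S$, have $\mathrm{FCR}\le q$.*

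*Proof.* By Lemma 1, $\sum_j\mathrm E\,e_j(\beta_j)=\mathrm E\sum_jw_j(D)\le1$. If $j\in S$ is not covered, then $1/|S|\le q\,e_j(\beta_j)$. Sum over $j$ and take expectations. ∎

Since $S$ is arbitrary, we may follow Weinstein and Yekutieli (2014) and report as many sign-determining intervals as possible.

**Definition 1.** Level-$q$ sign-determining procedure for an allocation $w$.

1. For each $r$, let $J(r)$ be the set of $j$ for which $\mathcal C_j(r)$ lies in $(0,\infty)$ or in $(-\infty,0)$.
2. Let $R^*$ be the largest $r$ with $|J(r)|\ge r$. If there is none, report nothing.
3. For each $j\in J(R^*)$, report the convex hull of $\mathcal C_j(R^*)$.

The sets $J(r)$ increase with $r$, so maximality gives $|J(R^*)|=R^*$. By Theorem 1 the procedure has $\mathrm{FCR}\le q$.

It remains to find useful allocations. The next lemma is a form of the leave-one-out argument of Barber, Candès and Samworth (2020). What matters here is that the sum runs over all coordinates, null or not.

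**Lemma 2.** *For every $W\in\mathbb R^p$,*
$$
\sum_{j=1}^p\frac{\mathbf 1\{j\in S_q(W^{(j)})\}}{|S_q(W^{(j)})|}\le q .
$$

*Proof.* Let $J$ index the nonzero terms, and suppose that it is nonempty. Every $j\in J$ has $W_j<0$. When $W_j<0$ and $0<t\le|W_j|$, reversing the sign of $W_j$ lowers $N^-(t)$ by one and raises $N^+(t)$ by one. For such $t$, therefore, $t\in\mathcal T(W^{(j)})$ exactly when
$$
N^-(t)\le q\,(N^+(t)+1), \tag{2}
$$
where the counts refer to $W$. This condition does not involve $j$.

By considering the member of $J$ with the smallest $|W_j|$, we find $0<t\le\min_{j\in J}|W_j|$ satisfying (2). Then $J=\{j:W_j\le-t\}$, and $|S_q(W^{(j)})|\ge N^+(t)+1$ for each $j\in J$. The sum is at most $N^-(t)/(N^+(t)+1)\le q$. ∎

## 4 Confidence bounds for an arbitrary knockoff filter

Fix a knockoff statistic, and let $S(y')=S_q(W(X,\tilde X,y'))$. Put $R=|S(y)|$ and
$$
h_j(b)=\frac{\mathbf 1\{j\in S(y-bd_j)\}}{|S(y-bd_j)|}.
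$$
Let $U$ be either the constant $1$ or an independent uniform variable on $(0,1)$. For $j\in S(y)$ define
$$
C_j=\{b: h_j(b)<U/R\}.
$$
With $U=1$ this is the rule described in the Introduction. A uniform $U$ gives smaller sets, as in Xu and Ramdas (2023). In setting (F) define also
$$
L_j=\min\Big\{\tfrac12|Z_j|,\ \inf\{b\ge0: b\operatorname{sgn}Z_j\in C_j\}\Big\},\qquad I_j=\{b\ne0: b\operatorname{sgn}Z_j\ge L_j\}.
$$

**Theorem 2.** *The following hold for every knockoff statistic and every $\beta$.*

*(a) In either setting, inequality (1) holds.*

*(b) In either setting, the sets $C_j$, $j\in S(y)$, exclude zero and have $\mathrm{FCR}\le q$.*

*(c) In setting (F), the sign-determining intervals $I_j$, $j\in S(y)$, have $\mathrm{FCR}\le q$.*

*Proof.* (a) By Lemma 2, $w_j=\mathbf 1\{j\in S_q(W^{(j)})\}/(q|S_q(W^{(j)})|)$ is an allocation. Since $W$ is a knockoff statistic, $W^{(j)}(\tau_{j,b}D)=W(X,\tilde X,y-bd_j)$. Hence $e_j(b)=h_j(b)/q$, and Theorem 1 gives (1).

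(b) For $j\in S(y)$ we have $h_j(0)=1/R$, so $0\notin C_j$. Given $D$, the probability that $\beta_j\notin C_j$ is at most $R\,h_j(\beta_j)$. The contribution of $j$ to the FCR is therefore at most $\mathrm E\,h_j(\beta_j)$, and (a) applies.

(c) We show that the contribution of $j$ is again at most $\mathrm E\,h_j(\beta_j)$. This is immediate if $\beta_j=0$. The other two cases are symmetric, so let $\beta_j>0$.

Write $y=y_\perp+Z_jd_j/2$, where $y_\perp$ is orthogonal to $d_j$ and independent of $Z_j$, and condition on $y_\perp$. Let $g(z)$ be the value of $\mathbf 1\{j\in S\}/|S|$ at the response $y_\perp+zd_j/2$, so that $h_j(b)=g(Z_j-2b)$. Let $f$ be the density of $Z_j-\beta_j$.

The interval misses $\beta_j$ only if $Z_j\le0$, or if $Z_j>2\beta_j$ and $\beta_j\notin C_j$. Arguing as in (b), the conditional contribution is at most
$$
\int_{-\infty}^0g(z)f(z-\beta_j)\,dz+\int_{2\beta_j}^\infty g(z-2\beta_j)f(z-\beta_j)\,dz .
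$$
For $z\le0$ we have $f(z-\beta_j)\le f(z+\beta_j)$. After a change of variable in the second integral, the display is at most $\int_{\mathbb R} g(z)f(z+\beta_j)\,dz$. This equals $\mathrm E[h_j(\beta_j)\mid y_\perp]$. ∎

Part (c) keeps the discoveries, the signs and the level of Barber and Candès (2019), and adds the statements $|\beta_j|\ge L_j$. Their directional guarantee for knockoff+ is the weaker statement with $L_j$ replaced by $0$. If $Z_j\ne0$, then $L_j>0$ whenever small changes in $y$ leave the selected set unchanged.

Replacing $y$ by $y-bd_j$ changes $Z_j$ by $-2b$. Apart from the condition on the number of discoveries, $L_j$ is thus half the distance by which $Z_j$ can move toward zero before $j$ is lost. The next result gives two cases in which that condition is harmless.

**Proposition 1.** *(a) If $W$ and $W'$ differ only in coordinate $j$, and $j\in S_q(W)\cap S_q(W')$, then $S_q(W)=S_q(W')$.*

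*(b) Let $\varepsilon\sim N(0,\sigma^2I)$ and let $U$ be uniform. For $r>0$ and $0<\eta<1$, put $\pi=\Pr(|R/r-1|>\eta)$. Then for all $j$, $b$ and $\Delta>0$,*
$$
\Pr\big(j\in S(y)\cap S(y-bd_j),\ b\in C_j\big)\le2\eta+\pi+e^{\Delta^2/2}\sqrt\pi+\Pr(|b|\,\|d_j\|>\Delta\sigma).
$$

Part (a) removes the condition whenever moving $y$ along $d_j$ changes only $W_j$. This is the case if each $W_j$ is a function of the least squares coefficients of $X_j$ and $\tilde X_j$. Part (b) allows any statistic. If the number of discoveries obeys a law of large numbers, it makes the condition asymptotically irrelevant at each $b$ of the order of a standard error.

Two examples in setting (F) have explicit bounds.

(a) *Difference statistic.* Let $W_j=Z_j$. A selected $j$ remains selected as long as $Z_j-2b\ge T$, so $L_j\ge(Z_j-T)/2$.

(b) *Lasso coefficient difference.* Let $A$ have orthonormal columns, and put $a_j=X_j^\top y$ and $\tilde a_j=\tilde X_j^\top y$. With penalty $\lambda$, the statistic is $W_j=(|a_j|-\lambda)_+-(|\tilde a_j|-\lambda)_+$. Suppose that $j$ is selected and $a_j+\tilde a_j\ge2\lambda+T$. For $0\le b\le(Z_j-T)/2$, the statistic at $y-bd_j$ is
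$$
\min\{a_j-b-\lambda,\ Z_j-2b,\ a_j+\tilde a_j\}\ge T.
$$
Again $L_j\ge(Z_j-T)/2$.

*Remark.* Example (a) does not need normality. Let $Y_j-\theta_j$ be independent and symmetric about zero, with unknown and possibly different laws. Then the intervals $((Y_j-T)/2,\infty)$, $j\in S_q(Y)$, have $\mathrm{FCR}\le q$. Indeed, replacing $Y_j$ by $2\theta_j-Y_j$ preserves the law of $Y$, so Lemma 2 gives the analogue of (1) with $Y_j$ replaced by $Y_j-2\theta_j$. A miss means that $Y_j-2\theta_j\ge T$, and then Proposition 1(a) applies.

The factor one half is not an artifact of the proof. Among bounds determined by the estimate and the threshold, $(Z_j-T)/2$ is pointwise the largest, even if the noise level is known.

**Theorem 3.** *Let $Z_j\sim N(\beta_j,1)$ be independent and let $W=Z$. Let $\ell(z,t)\ge0$ be continuous on $\{z\ge t>0\}$ and nondecreasing in $z$. Suppose that the intervals $\{b>0:b\ge\ell(Z_j,T)\}$, $j\in S_q(Z)$, have $\mathrm{FCR}\le q$ for all $p$ and $\beta$. Then $\ell(z,t)\le(z-t)/2$ everywhere.*

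## 5 Two-sided intervals

To obtain short two-sided intervals we use a level $q_0$ for selection and a level $q_1$ for precision, where $q_0,q_1>0$ and $q_0+q_1<1$. The fitted knockoff coefficients of the selected variables will serve as a sample of estimation errors.

Let $(a,\tilde a)$ be any estimator of the coefficients of $y$ on $[X,\tilde X]$. Define
$$
W_j=\begin{cases}|a_j+\tilde a_j|,&|a_j|>|\tilde a_j|,\\ -|a_j+\tilde a_j|,&\text{otherwise,}\end{cases}\qquad S=S_{q_0}(W),\qquad K=\lfloor q_1|S|\rfloor .
$$
For $j\in S$, let $\delta_j$ be the $K$-th largest of the numbers $|\tilde a_l|$, $l\in S\setminus\{j\}$. If $K=0$, let $\delta_j=\infty$. Put
$$
w_j=\frac1{q_0+q_1}\left[\frac{\mathbf 1\{j\in S_{q_0}(W^{(j)})\}}{|S_{q_0}(W^{(j)})|}+\frac{\mathbf 1\{j\in S,\ |\tilde a_j|>\delta_j\}}{|S|}\right]. \tag{3}
$$
At most $K$ indices $j\in S$ have $|\tilde a_j|>\delta_j$. Otherwise the smallest of these values would have $K$ others at least as large, a contradiction. Together with Lemma 2, this shows that (3) is an allocation.

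Definition 1 with the allocation (3) is therefore valid for every estimator and in every dimension. For least squares there is a closed form.

**Theorem 4.** *In either setting, suppose that $A$ has full column rank and let $(a,\tilde a)$ be the least squares estimator. The intervals*
$$
CI_j=\Big\{b:\ |b-a_j|\le\delta_j,\quad b\operatorname{sgn}a_j>\tfrac12|a_j-\tilde a_j|\Big\},\qquad j\in S,
$$
*contain $a_j$, determine the sign, and have $\mathrm{FCR}\le q_0+q_1$. They are bounded whenever $|S|\ge1/q_1$.*

*Proof.* For $j\in S$ we have $|a_j|>|\tilde a_j|$. Hence $a_j$, $a_j+\tilde a_j$ and $a_j-\tilde a_j$ share a sign, and $a_j\in CI_j$. Sign determination and boundedness follow from the definitions.

The map $\tau_{j,b}$ changes $(a_j,\tilde a_j)$ to $(\tilde a_j+b,\,a_j-b)$ and leaves the other coefficients unchanged. So it preserves $|W_j|$ and all $W_l$ with $l\ne j$. It keeps $W_j$ positive exactly when $b\operatorname{sgn}a_j>|a_j-\tilde a_j|/2$.

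Let $j\in S$ and $b\notin CI_j$. If $\tau_{j,b}$ makes $W_j$ negative, the first term in the bracket of (3), evaluated at $\tau_{j,b}D$, equals $1/|S|$. Otherwise $S$ and $\delta_j$ are unchanged and $|a_j-b|>\delta_j$, so the second term equals $1/|S|$. Thus $\mathcal C_j(|S|)\subseteq CI_j$ at level $q=q_0+q_1$, and Theorem 1 applies. ∎

The split between $q_0$ and $q_1$ trades power against length, much as the parameter $\psi$ does in Weinstein and Yekutieli (2014). The half-length $\delta_j$ is an upper $q_1$-quantile, with no factor $|S|/p$ in its level.

## 6 A benchmark in high dimensions

Let the entries of $X$, $\tilde X$ and $\varepsilon/\sigma$ be independent standard normal. As $n\to\infty$, assume that
$$
k\to\infty,\qquad k/p\to0,\qquad k(\log p)^{3/2}=o(\sqrt n). \tag{4}
$$
This allows $p$ to grow faster than any power of $n$. Fix $\gamma>0$. Let $\mathcal B_n$ consist of the vectors $\beta$ with exactly $k$ nonzero entries, each of absolute value at least $(2+\gamma)\sigma\sqrt{\log(p/k)/n}$.

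We measure power and length together. Let $\Gamma(z)$ be the number of nonzero coefficients for which a procedure reports an interval of length at most $2z\sigma/\sqrt n$.

For $(a,\tilde a)$ we take the debiased lasso (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014):
$$
(a,\tilde a)=\hat\theta+\frac1nA^\top(y-A\hat\theta),\qquad \hat\theta\in\arg\min_\theta\Big\{\frac1{2n}\|y-A\theta\|^2+\lambda\|\theta\|_1\Big\}. \tag{5}
$$
Here $\lambda=\lambda_0\sqrt{\log p/n}$ for any constant $\lambda_0\ge4\sigma$. An upper bound on $\sigma$ is thus needed for the conclusion about length, but not for validity.

**Theorem 5.** *Assume (4).*

*(a) Let $z>z_{q/2}$. Choose $0<q_0<1/3$ and $q_1>0$ with*
$$
2\bar\Phi(z)+\frac{3q_0}{1-3q_0}<q_1,\qquad q_0+q_1<(1-3q_0)\,q, \tag{6}
$$
*as is always possible. The procedure of Definition 1, with (3) and (5), has $\mathrm{FCR}\le q$ for all $n$ and all $\beta\in\mathbb R^p$. It satisfies*
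$$
\inf_{\beta\in\mathcal B_n}\mathrm E\,\Gamma(z)/k\to1 .
$$

*(b) Let $0<z<z_{q/2}$. Every procedure that reports only sign-determining intervals, and has $\mathrm{FCR}\le q$ on $\mathcal B_n$, satisfies*
$$
\limsup_{n\to\infty}\ \inf_{\beta\in\mathcal B_n}\mathrm E\,\Gamma(z)/k\le\frac q{2\bar\Phi(z)}<1 .
$$

The critical length $2z_{q/2}\sigma/\sqrt n$ is, to first order, that of an ordinary level $1-q$ interval for an analyst who knows the support and $\sigma$. In this regime selection, multiplicity and finite-sample validity therefore have no first-order cost in length. In contrast, the symmetric marginal interval adjusted to the level $1-kq/p$ has length asymptotic to $2\sigma\sqrt{2\log(p/k)/n}$.

## 7 Discussion

The knockoff filter counts every variable that loses to its knockoff as evidence of a false discovery, including variables that are not null. Inequality (1) turns this excess into statements about magnitude.

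Theorem 1 allows any selection rule, which gives two further uses. To detect $|\beta_j|>\delta$, replace the half-lines in Definition 1 by $(\delta,\infty)$ and $(-\infty,-\delta)$; here $\delta$ may be chosen after seeing the data. One may also average $e_j(b)$ over several knockoff draws or several allocations, as Ren and Barber (2024) do at $b=0$.

The results have limits.

- In setting (M), the sets of Theorem 2(b) exclude zero but need not lie on one side of it. Definition 1 enforces sign determination and may discard discoveries in doing so.
- Theorem 3 does not cover bounds that adapt to the whole empirical distribution of the estimates.
- Theorem 5 assumes independent covariates and strong signals. We do not claim that the constant $2$ in $\mathcal B_n$ is the best possible.
- For a general statistic, the sets must be computed by following the fit along the line $y-bd_j$. We have not studied this numerically.

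Finally, the transformation $\tau_{j,b}$ uses the linearity of the model. An analogue for logistic regression would be valuable in genetic applications.

## Appendix A Proofs

### A.1 Proof of Proposition 1

(a) Assume that $W_j\le W_j'$. For $0<t\le W_j$ the sets $\{l:W_l\ge t\}$ and $\{l:W_l\le-t\}$ are the same for both vectors. Hence $\mathcal T(W)$ and $\mathcal T(W')$ have the same intersection with $(0,W_j]$. This intersection is nonempty because $j\in S_q(W)$. Larger thresholds add no selections, so the selected sets agree.

(b) Call a response $y'$ *atypical* if $\big||S(y')|/r-1\big|>\eta$. Given $A$, the likelihood ratio of $y-bd_j$ with respect to $y$ has second moment $\exp(b^2\|d_j\|^2/\sigma^2)$. By the Cauchy–Schwarz inequality,
$$
\Pr(y-bd_j\text{ is atypical})\le e^{\Delta^2/2}\sqrt\pi+\Pr(|b|\,\|d_j\|>\Delta\sigma).
$$
If neither $y$ nor $y-bd_j$ is atypical, the event in the statement requires
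$$
U>\frac R{|S(y-bd_j)|}\ge\frac{1-\eta}{1+\eta}\ge1-2\eta .
$$
A union bound completes the proof. ∎

### A.2 Proof of Theorem 3

Suppose that $\ell(z_0,t_0)>(z_0-t_0)/2$. By continuity we may assume $z_0>t_0$. Choose $b$ with $(z_0-t_0)/2<b<\ell(z_0,t_0)$. Then
$$
c:=\bar\Phi(z_0-b)-\bar\Phi(t_0+b)>0 .
$$

Let $\rho(x)=\bar\Phi(t_0+x)-q\bar\Phi(t_0-x)$. We have $\rho(0)>0$, and $\rho(x)\to-q$ as $x\to\infty$. Fix $m_0>0$ with $m_0\rho(0)+\rho(b)>0$. For large $M$, put
$$
m_1=-\frac{m_0\rho(0)+\rho(b)}{\rho(M)}>0,
$$
which stays bounded as $M\to\infty$. Let $G$ be the distribution with masses proportional to $m_0,1,m_1$ at the points $0,b,M$. Let $F^\pm(t)=\int\bar\Phi(t\mp x)\,dG(x)$. By construction, $F^-(t_0)=qF^+(t_0)$.

The density $f$ of $G*N(0,1)$ satisfies
$$
\frac{f(-t)}{f(t)}=\frac{\int e^{-tx-x^2/2}\,dG(x)}{\int e^{tx-x^2/2}\,dG(x)},
$$
which is strictly decreasing in $t$. Hence $F^-/F^+$ is strictly decreasing as well. So $F^--qF^+$ is positive on $[0,t_0)$ and negative on $(t_0,\infty)$.

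Let $p\to\infty$, with coefficients in $\{0,b,M\}$ whose empirical distribution tends to $G$. By the Glivenko–Cantelli theorem, $N^\pm/p\to F^\pm$ uniformly in probability. Also, every fixed open subinterval of $(0,\infty)$ contains some $|Z_l|$ with probability tending to one. Therefore $T\to t_0$ and $|S_q(Z)|/p\to F^+(t_0)$ in probability.

Every selected zero coefficient is missed. With probability tending to one, $T<z_0$ and $\ell(z_0,T)>b$. On that event every $j$ with $\beta_j=b$ and $Z_j\ge z_0$ is selected and missed. Using $F^+(t_0)=F^-(t_0)/q$, we obtain
$$
\liminf_{p\to\infty}\mathrm{FCR}\ge q\,\frac{m_0\bar\Phi(t_0)+\bar\Phi(t_0+b)+c}{m_0\bar\Phi(t_0)+\bar\Phi(t_0+b)+m_1\bar\Phi(t_0+M)} .
$$
For large $M$ this exceeds $q$, a contradiction. ∎

### A.3 Proof of Theorem 5(a)

To satisfy (6), take $2\bar\Phi(z)<q_1<q$ and then $q_0$ small. Validity follows from Theorem 1.

Let $H$ be the support of $\beta\in\mathcal B_n$. We intersect finitely many events whose probabilities tend to one. These events depend on $\beta$ only through $H$, so by symmetry the conclusion is uniform over $\mathcal B_n$.

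*Step 1: a uniform expansion.* Let $\hat\Sigma=A^\top A/n$, and let $\mu$ be the largest absolute entry of $\hat\Sigma-I$. Bernstein's inequality gives $\mu=O_P(\sqrt{\log p/n})$. By (4) and the Gaussian tail bound, with probability tending to one,
$$
8(k+1)\mu\le1,\qquad\|A^\top\varepsilon\|_\infty/n\le\lambda/2 .
$$

On this event consider any response $A\theta+\varepsilon$, where $\theta$ is supported on a set $J$ with $|J|\le k+1$. Put $v=\hat\theta-\theta$. Comparing the objective in (5) at $\hat\theta$ and at $\theta$ gives $\|v_{J^c}\|_1\le3\|v_J\|_1$, so $\|v\|_1\le4(k+1)\|v\|_\infty$. The optimality conditions give $\|\hat\Sigma v\|_\infty\le3\lambda/2$. Thus
$$
\|v\|_\infty\le\tfrac32\lambda+\mu\|v\|_1\le\tfrac32\lambda+\tfrac12\|v\|_\infty,
$$
and $\|v\|_1\le12(k+1)\lambda$.

The debiased estimator equals $\theta+A^\top\varepsilon/n+(I-\hat\Sigma)v$. Its last term has supremum norm at most $12(k+1)\lambda\mu=O_P(k\log p/n)$. The bound holds simultaneously for all such $\theta$ and all permutations of the columns.

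Let $\nu=\|\varepsilon\|/n=(1+o_P(1))\sigma/\sqrt n$. Then $A^\top\varepsilon/n=\nu(\xi,\tilde\xi)$, where the $2p$ entries of $(\xi,\tilde\xi)$ are independent standard normal. From now on we measure coefficients, thresholds and the values $b$ in units of $\nu$. By (4), there is a deterministic $\eta=o(1/\sqrt{\log p})$ that bounds the remainder in these units with probability tending to one.

For $j\in H$ and $b\in\mathbb R$, the data $\tau_{j,b}D$ have coefficients $(b,\beta_j-b)$ on the $j$-th pair of columns. Their estimates $(a',\tilde a')$ therefore satisfy, with error at most $\eta$ in each entry,
$$
(a_l',\tilde a_l')\approx(\beta_l+\xi_l,\ \tilde\xi_l)\quad(l\ne j),\qquad(a_j',\tilde a_j')\approx(b+\tilde\xi_j,\ \beta_j+\xi_j-b). \tag{7}
$$

*Step 2: almost all signals remain selected.* Put $\kappa=\sqrt{\log(p/k)}$, which tends to infinity, and let
$$
H_0=\{l\in H:\ |\xi_l|\vee|\tilde\xi_l|\le\gamma\kappa/8\},\qquad t_1=(2+\gamma/2)\kappa .
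$$
By Markov's inequality, $|H_0|/k\to1$ in probability.

Fix $j\in H_0$ and $b\in\mathbb R$. Let $W'$ be $W(\tau_{j,b}D)$ with its $j$-th entry replaced by the absolute value, and let $S'=S_{q_0}(W')$. Below, $N^\pm$ and $\mathcal T$ refer to $W'$ and the level $q_0$. None of the events that we use depends on $(j,b)$.

By (7) and the lower bound on the signals, $W_l'\ge t_1$ for all $l\in H_0$. For $l\notin H$, $|W_l'|$ is within $2\eta$ of $M_l=|\xi_l+\tilde\xi_l|$. Let
$$
n_0(t)=\#\{l\notin H:M_l\ge t\},\qquad P(t)=\Pr(M_l\ge t).
$$
For $t\ge0$ we have $P(t)=2\bar\Phi(t/\sqrt2)\le e^{-t^2/4}$. Since $p=ke^{\kappa^2}$, it follows that $\mathrm E\,n_0(t_1-2\eta)=o(k)$. Hence
$$
N^-(t_1)\le k-|H_0|+n_0(t_1-2\eta)=o_P(k),\qquad N^+(t_1)\ge|H_0| .
$$
So $t_1\in\mathcal T$, and $H_0\subseteq S'$.

*Step 3: few other variables are selected.* Mark an index $l\notin H$ if
$$
(\tilde\xi_l-\xi_l)\operatorname{sgn}(\xi_l+\tilde\xi_l)>2\eta .
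$$
The marks are independent of each other and of the $M_l$, and each has probability $1/2-o(1)$. Let $n_1(t)$ count the marked indices with $M_l\ge t$.

For a marked index, $|\tilde\xi_l|-|\xi_l|=\min\{M_l,|\tilde\xi_l-\xi_l|\}$. This exceeds $2\eta$ when $M_l>2\eta$. By (7), therefore,
$$
N^-(t)\ge n_1(t+2\eta),\qquad N^+(t)\le k+n_0(t-2\eta)\qquad(t>0). \tag{8}
$$

Define $t_2$ by $(p-k)P(t_2)=q_0k/2$, so that $t_2=O(\sqrt{\log p})$. The hazard rate of $M_l$ at $t$ is $O(1+t)$, and $\eta t_2\to0$. Thus $P(t+4\eta)/P(t)\to1$ uniformly in $t\le t_2$.

For $i=0,1$, the process $n_i(t)/\mathrm E\,n_i(t)$ is a martingale in $t\ge0$, because it is a normalized count of survivors among independent, identically distributed lifetimes. Its variance at $t_2+4\eta$ is $O(1/k)$. By Doob's inequality it tends to one in probability, uniformly on $[0,t_2+4\eta]$. In particular $n_0(t_2)<q_0k$, so $n_0(t-2\eta)\ge q_0k$ forces $t-2\eta<t_2$. Consequently, with probability tending to one, for all $t>0$,
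$$
n_0(t-2\eta)<q_0k\quad\text{or}\quad n_0(t-2\eta)\le3\,n_1(t+2\eta).
$$

For $t\in\mathcal T$ we have $N^-(t)\le q_0N^+(t)$. With (8), this gives $N^+(t)\le k+\max\{q_0k,\,3q_0N^+(t)\}$. Therefore
$$
|S'|\le\bar R:=k/(1-3q_0).
$$

*Step 4: the intervals.* Choose $z'<z$ for which the first inequality in (6) still holds. By (7), the number of $l\in S'\setminus\{j\}$ with $|\tilde a_l'|>z'+\eta$ is at most
$$
\bar R-|H_0|+\#\{l\in H:|\tilde\xi_l|>z'\}=k\Big(\frac{3q_0}{1-3q_0}+2\bar\Phi(z')+o_P(1)\Big).
$$
With probability tending to one this is less than $\lfloor q_1|H_0|\rfloor$, and hence less than $\lfloor q_1|S'|\rfloor$.

Now suppose that $|\beta_j+\xi_j-b|>z'+2\eta$, and evaluate (3) at $\tau_{j,b}D$. There are two cases.

- If $W_j(\tau_{j,b}D)<0$, the first term in the bracket is $1/|S'|$.
- If $W_j(\tau_{j,b}D)>0$, the selected set is $S'$ and $\delta_j\le z'+\eta<|\tilde a_j'|$. The second term is then $1/|S'|$.

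In both cases the second inequality in (6) gives, with probability tending to one,
$$
e_j(b)\ge\frac1{(q_0+q_1)\bar R}\ge\frac1{q|H_0|}.
$$

Thus, for every $j\in H_0$, the set $\mathcal C_j(|H_0|)$ lies in the closed interval with center $\beta_j+\xi_j$ and half-length $z'+2\eta$. This interval lies on one side of zero, because $|\beta_j+\xi_j|\ge2\kappa\to\infty$. Hence $R^*\ge|H_0|$, and every $j\in H_0$ is reported. In the original units its interval has length at most $2(z'+2\eta)\nu\le2z\sigma/\sqrt n$. So $\Gamma(z)\ge|H_0|$ with probability tending to one. ∎

### A.4 Proof of Theorem 5(b)

Let $\beta_j=0$ for $j>k$. For $j\le k$, let $\theta_j=\sqrt n\beta_j/\sigma$ be independent $N(m_n,v_n)$. Take $v_n\to\infty$, and take $m_n$ so large that $\Pr(\beta\in\mathcal B_n)\to1$. Averaged over this prior, the FCR is at most $q+o(1)$.

The posterior of $(\theta_1,\dots,\theta_k)$ is normal, and the diagonal entries of its precision matrix are $\|X_j\|^2/n+1/v_n$. These tend to one in probability, uniformly in $j\le k$. Each posterior variance is at least the reciprocal of the corresponding diagonal entry. So, on an event determined by $X$ whose probability tends to one, every interval of length at most $2z\sigma/\sqrt n$ misses $\beta_j$ with posterior probability at least $2\bar\Phi(z)-o(1)$.

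Suppose that $r_1\le k$ intervals are reported for nonzero coefficients, and that $V$ of them miss. Suppose that $r_0$ intervals are reported for zero coefficients. The latter all miss, because they determine a sign. The false coverage proportion is therefore
$$
\frac{V+r_0}{r_1+r_0}\ge\frac Vk .
$$
Taking expectations under the prior, we obtain
$$
q+o(1)\ge\big(2\bar\Phi(z)-o(1)\big)\,\mathrm E\,\Gamma(z)/k-o(1).
$$
The prior expectation of $\Gamma(z)/k$ is at least $(1-o(1))\inf_{\beta\in\mathcal B_n}\mathrm E_\beta\Gamma(z)/k$, and the claim follows. ∎
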